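# First return of a random walker in continuum to a zone of any size

Claude

*Autonomous unpublished manuscript*

**Abstract:** We find the probability that a random walker in $d\ge2$ dimensional continuum first enters a smooth convex zone of size $R$ at exactly the $n$-th step. The steps need only zero mean, finite variance and a bounded density after finitely many steps. The asymptotic formulae are uniform in the size of the zone and in the starting point, up to the boundary. For a large zone, the answer is the Brownian one multiplied by a one dimensional factor, whatever the ratio $R/\sqrt n$. For a walker starting on a sphere, this gives an explicit crossover from the Sparre Andersen law to the law for a small zone. For a fixed zone, the decay is $1/(n\ln^2n)$ in two dimensions and $n^{-3/2}$ in three.

## I. Introduction:

The time at which a diffusing particle comes back to a given region is one of the basic quantities of random walk theory. A walker in continuum never revisits a point, so the point must be replaced by a zone. The size of this zone is then a second length, which competes with the diffusion length $\sqrt n$.

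Bhowal Acharyya [1] simulated this problem for unit and for uniformly distributed jump-lengths. The return probability was measured against time and against the radius of the zone. The first return time distribution was fitted by power laws, with exponent 1.2 in two dimensions and 1.32 in three.

For lattice walks and a *fixed* finite set, the first return law is known from the work of Kesten [2], Jain and Pruitt [3], Doney and Korshunov [4] and Uchiyama [5]. Port and Stone [6] treated the tail of the hitting time of a fixed set for non-lattice walks. Ziff, Majumdar and Comtet [7] solved the capture problem for a sphere in three dimensions, for isotropic steps not longer than its diameter. Local theorems are also known for half-lines [8, 9] and cones [10], which have no length scale. For cones, the tangent half-space has been used to study points near the boundary [11].

The closest work is that of Klinger, Bénichou and Voituriez [12]. For isotropic jumps in a large domain with a single length scale, they match a one dimensional boundary factor to the continuous limit. They state that their derivation is heuristic.

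In this article a matching formula of that kind is proved for convex zones and steps of finite variance. It holds for each single time $n$, it needs no isotropy, and it needs no relation between $n$ and $R$. A second theorem covers all zones with $R=o(\sqrt n)$, including shrinking ones. Together they cover every $R>0$. To our knowledge, no earlier local theorem for the first return time is uniform in the size of the zone.

Section II contains the model, the results and their proofs. Section III contains concluding remarks.

## II. Model and Results

**The model.** The position is updated by $S_k=S_{k-1}+X_k$ in $\mathbb R^d$, $d\ge2$. The steps are independent copies of a vector $X$ with law $\mu$. We assume that
$$EX=0,\qquad \mathrm{Cov}\,X=I,\qquad \mu^{*m_0}\text{ has a bounded density for some }m_0. \tag{1}$$
Any nondegenerate covariance is brought to $I$ by a linear map.

The walks of [1] have steps $l(\cos\vartheta,\sin\vartheta)$ or $l(\sin\vartheta\cos\phi,\sin\vartheta\sin\phi,\cos\vartheta)$. The angles are uniform, and $l$ is either 1 or uniform on $[0,1]$. Their characteristic functions are $O(|\xi|^{-1/2})$. In three dimensions, stationary phase in $\phi$ gives $O((\xi_1^2+\xi_2^2)^{-1/4})$, and in $\vartheta$ it gives $O(|\xi_3|^{-1/2})$. So (1) holds after normalisation.

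With $\vartheta$ uniform, the three dimensional rule is not isotropic. Its covariance is $El^2\,\mathrm{diag}(\frac14,\frac14,\frac12)$, and normalisation turns the ball into an ellipsoid.

We therefore take any open convex set $A$ with smooth boundary, $0\in A\subset B(0,1)$, and the zone $A_R=RA$. Put
$$\tau=\min\{k\ge1:S_k\in A_R\},\qquad q_n(x)=P_x(\tau>n),\qquad f_n(x)=P_x(\tau=n).$$
For $x\notin A_R$, let $\delta=\delta(x)$ be the distance to the zone, $x_0$ the nearest boundary point, and $\theta$ the outward unit normal at $x_0$. Three more objects are needed.

* $Q(x,t)$ is the probability that standard Brownian motion $W$ avoids the zone up to time $t$, and $F=-\partial_tQ$. At $\delta=0$, quotients such as $Q/\delta$ mean normal derivatives.
* For the projected walk $Y_k=\delta+\theta\cdot(X_1+\dots+X_k)$, put $T=\min\{k\ge1:Y_k\le0\}$ and $U_\theta(\delta)=\delta+E|Y_T|$.
* A star refers to the walk with steps $-X$, and $\Gamma_n=\int_{A_R}q_n^*(y)\,dy$.

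Finally, $g_n(x)=(2\pi n)^{-d/2}e^{-|x|^2/2n}$.

**Theorem 1 (large zones).** *Fix $D>0$. Let $R\to\infty$ and $n\to\infty$ in any manner. Then, uniformly in $x\notin A_R$ with $\delta\le D\sqrt n$,*
$$q_n(x)\sim U_\theta(\delta)\,\frac{Q(x,n)}{\delta},\qquad f_n(x)\sim U_\theta(\delta)\,\frac{F(x,n)}{\delta}. \tag{2}$$

**Theorem 2 (zones small compared with $\sqrt n$).** *Let $n\to\infty$ and $0<R=o(\sqrt n)$. Then, uniformly in $x\notin A_R$,*
$$f_n(x)=q_n(x)\,\Gamma_n\,\big[g_n(x)+o(n^{-d/2})\big]. \tag{3}$$
*If $d=2$, then*
$$\frac1{\Gamma_n}\sim\frac1{|A_R|}+\frac1{2\pi}\ln\frac n{R^2}. \tag{4}$$
*If $d\ge3$, then $q_n(x)\sim q_\infty(x)$ uniformly and $\Gamma_n\sim\Gamma_\infty$. Moreover, $\Gamma_\infty/R^{d-2}$ has a finite positive limit as $R\to\infty$.*

After the prescribed first step, a walker of [1] stands within a bounded distance of the zone. Its return law is thus an average of these formulae over $x$.

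**Two dimensions.** Take a disc of radius $R=o(\sqrt n)$ and isotropic steps with variance $\sigma^2$ per coordinate. Here $\sigma^2=1/2$ for unit steps and $\sigma^2=1/6$ for uniform steps. For $|x|=o(\sqrt n)$, Theorem 2 gives
$$\frac{f_n(x)}{q_n(x)}\sim\frac1{n\,[\,\ln(\sigma^2n/R^2)+2\sigma^2/R^2\,]}.$$
For fixed $R$ and $x$ we shall also obtain the continuum form of the lattice law of [5]:
$$q_n(x)\sim\frac{h(x)}{\ln n},\qquad f_n(x)\sim\frac{h(x)}{n\ln^2n},\qquad 0<h(x)<\infty. \tag{5}$$
So the exponent 1.2 is not asymptotic. It is close to the logarithmic slope $1+2/\ln n$ of (5), which is 1.22 at the time $n=10^4$ used in [1].

**Three dimensions.** For fixed $R$ and $x$, Theorem 2 gives $f_n(x)\sim q_\infty(x)\Gamma_\infty(2\pi n)^{-3/2}$. The exponent is $3/2$, for the isotropic rule and for the rule of [1] alike.

For a walker starting on a sphere the whole crossover is explicit. Let $\nu=d/2-1$, let $H_\nu$ be the Hankel function of the first kind, and put
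$$s_n=\frac{\binom{2n}n}{(2n-1)4^n},\qquad \Phi_d(s)=\Big(\frac2\pi\Big)^{3/2}\int_0^\infty\frac{s\,t\,e^{-t^2/2}}{|H_\nu(t/s)|^2}\,dt .$$
The sequence $s_n$ is the Sparre Andersen law [8] for the first passage below the starting level on a line.

**Corollary.** *Let the steps be isotropic with variance $\sigma^2$ per coordinate, and let $X/\sigma$ satisfy (1). Let the zone be the ball of radius $R$, and let $|x|=R$. Then*
$$\lim_{R\to\infty}\ \sup_{n\ge1}\Big|\frac{f_n(x)}{s_n\,\Phi_d(\sigma\sqrt n/R)}-1\Big|=0 .$$

One has $\Phi_d(0+)=1$, and $\Phi_2(s)\sim\sqrt{\pi/2}\;s/\ln^2s$ as $s\to\infty$. In three dimensions $\Phi_3\equiv1$. Thus the first return law to a large sphere is asymptotically the Sparre Andersen law at all times.

**Preliminary estimates.** Uniformity is proved by considering arbitrary sequences of parameters and passing to subsequences. The constants $c,C$ may depend on $\mu$, $A$, $D$ and the parameter $\lambda$ introduced below.

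We use Donsker's theorem and the local limit theorem for densities [14]. The latter says that the density $p_k$ of $\mu^{*k}$, $k\ge m_0$, satisfies $p_k\le Ck^{-d/2}$ and $\sup|p_k-g_k|=o(k^{-d/2})$.

For $d\ge3$ and $k\ge m_0$ it follows that
$$\sup_yP_y(S_i\in A_R\text{ for some }i\ge k)\le C\big((1+R)^2/k\big)^{d/2-1}. \tag{6}$$
Indeed, put $\rho=1+R$. By Doob's inequality, a visit to $A_R$ entails on average at least $c\rho^2$ visits to $B(0,2\rho)$. The expected number of such visits from time $k$ on is at most $C\rho^dk^{1-d/2}$. The same bound holds for $W$.

Fix $\lambda>0$ and put $z=e^{-\lambda/n}$. Let $\zeta$ be an independent time with $P(\zeta\ge k)=z^k$. For $y\notin A_R$ define
$$u_\lambda(y)=P_y(\tau>\zeta)=1-E_yz^\tau=\int_0^\infty\lambda e^{-\lambda t}q_{\lfloor nt\rfloor}(y)\,dt,\qquad v_\lambda(y)=\int_0^\infty\lambda e^{-\lambda t}Q(y,nt)\,dt .$$
Both functions are set to zero on $A_R$, and the index $\lambda$ is often dropped. Write $G\varrho(y)=\sum_{k\ge0}z^kE_y\varrho(S_k)$.

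**Lemma 1.** *Uniformly in $\theta$ and $\delta\ge0$:*

*(a) $c(1+\delta)\le U_\theta(\delta)\le C(1+\delta)$, and $U_\theta(\delta)/\delta\to1$ as $\delta\to\infty$;*

*(b) $P(T>k)\le C(1+\delta)/\sqrt k$, and hence $E(T\wedge k)\le C(1+\delta)\sqrt k$;*

*(c) $E[Y_k;T>k]=U_\theta(\delta)+(1+\delta)\,o(1)$ as $k\to\infty$;*

*(d) $P(|Y_T|\le\eta)\le\omega(\eta)(1+\delta)$, where $\omega(\eta)\to0$ as $\eta\to0$.*

*Proof.* By (1), $\mu$ gives no mass to hyperplanes. Compactness of the sphere gives $P(\theta\cdot X>c)\ge c$ for all $\theta$. It also gives $\omega_0(\eta):=\sup_{\theta,t}P(|\theta\cdot X-t|\le\eta)\to0$ as $\eta\to0$.

The renewal measures $V_\pm$ of the ascending and descending ladder heights therefore give mass at most $C$ to any unit interval. By duality [13, Ch. XII], the descending ladder height exceeds $t$ with probability
$$\int V_+(dy)\,P(\theta\cdot X<-y-t)\le b(t):=C\sum_{i\ge0}P(|X|>i+t).$$
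The function $b$ is decreasing, and it is integrable because $E|X|^2<\infty$. Integration against $V_-$ gives $P(|Y_T|>t)\le C\sum_{0\le i\le\delta}b(i+t)$. Hence
$$E(|Y_T|-L)^+\le C\sum_{0\le i\le\delta}\int_{i+L}^\infty b(t)\,dt. \tag{7}$$
The case $L=0$ gives the upper bound and the limit in (a). Optional stopping gives
$$E[Y_k;T>k]=\delta+E[|Y_T|;T\le k]\le U_\theta(\delta).$$
The case $k=1$, together with $U_\theta(\delta)\ge\delta$, gives the lower bound in (a).

For (b) we follow [15]. Both $Y_k^+$ and the indicator of $\{T>k\}$ increase with the projected steps. Harris' inequality and the central limit theorem give
$$U_\theta(\delta)\ge P(T>k)\,EY_k^+\ge c\sqrt k\,P(T>k).$$

Part (c) follows from (7), (b) and the bound $E[|Y_T|;T>k]\le LP(T>k)+E(|Y_T|-L)^+$. Part (d) follows from $P(|Y_T|\le\eta)\le P(T>k)+k\,\omega_0(\eta)$. ∎

The first bound of the next lemma is known as the Ritt property; see [16] for related results. The norm is total variation.

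**Lemma 2.** *$\|\mu^{*(k+1)}-\mu^{*k}\|\le C/k$, and $\sup_yf_n(y)\le C/n$ for every $R$.*

*Proof.* The measure $\mu^{*2m_0}$ has a continuous density. It therefore dominates a positive multiple of a density $\chi$ which is a translated product of smooth, compactly supported, symmetric unimodal densities. Up to an exponentially small mass, $\mu^{*k}$ is then a mixture of translates of $\chi^{*j}$ with $j\ge ck$.

The one dimensional factors of $\chi^{*j}$ are unimodal, with maxima $O(j^{-1/2})$. So $\|\nabla\chi^{*j}\|_1\le Cj^{-1/2}$. Splitting the convolution in two gives $\|\nabla^2\chi^{*j}\|_1\le C/j$. Since $EX=0$, Taylor's formula gives $\|\chi^{*j}*\mu-\chi^{*j}\|_1\le C/j$. This proves the first bound.

It follows that all the measures $\mu^{*k}$ with $n/2\le k\le n$ are dominated by a single measure $\bar\mu$ of mass at most $C$. For $1\le i\le n/2$,
$$f_n(y)\le\int f_i(y+y')\,\mu^{*(n-i)}(dy')\le\int f_i(y+y')\,\bar\mu(dy').$$
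Sum over $i$ and use $\sum_if_i\le1$. ∎

**Small zones.** We first show that the survival probability varies slowly, uniformly in the zone and in the starting point.

**Lemma 3.** *Let $n\to\infty$ and $R=o(\sqrt n)$. For fixed $t,\lambda>0$ one has $q_{\lfloor nt\rfloor}(x)\sim q_n(x)\sim u_\lambda(x)$, uniformly in $x\notin A_R$.*

*Proof.* Brownian motion does not hit points. Donsker's theorem therefore gives, for fixed $\varepsilon,L>0$,
$$\inf_{\delta(y)\ge\varepsilon\sqrt n}q_{\lfloor Ln\rfloor}(y)\to1. \tag{8}$$
So we may assume $\delta(x)\le\sqrt n$.

Let $\Psi(s)$ equal $0$ for $s\le0$, $s^2/4\varepsilon$ for $0\le s\le2\varepsilon$, and $s-\varepsilon$ for $s\ge2\varepsilon$. The function $\psi(y)=\Psi(\delta(y)/\sqrt n)$ is convex and vanishes on the zone. Thus $\Delta_\psi(y):=E\psi(y+X)-\psi(y)\ge0$.

If $y\notin A_R$ has normal $\theta$, then $\delta(y+X)\ge\delta(y)+\theta\cdot X$. If also $\delta(y)\le\varepsilon\sqrt n$, this gives, for large $n$,
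$$\Delta_\psi(y)\ge\frac{E[(\theta\cdot X)^2;\ 0\le\theta\cdot X\le\varepsilon\sqrt n]}{4\varepsilon n}\ge\frac c{\varepsilon n}.$$
Dynkin's formula at time $\tau\wedge\zeta$ reads
$$\frac z{1-z}E_x[\Delta_\psi(S_\zeta);\tau>\zeta]=E_x[\psi(S_\zeta);\tau>\zeta]-\psi(x).$$
Now $\psi(y)\le1+|y-x|/\sqrt n$, and $E_x|S_{\tau\wedge\zeta}-x|^2=d\,E_x(\tau\wedge\zeta)\le Cn\,u(x)$. By the Cauchy–Schwarz inequality, the right side of Dynkin's formula is at most $Cu(x)$. Hence
$$P_x\big(\delta(S_\zeta)\le\varepsilon\sqrt n\ \big|\ \tau>\zeta\big)\le C\varepsilon .$$
Together with (8), this gives $q_{\lfloor Ln\rfloor}(x)\ge(1-o(1))u_\lambda(x)$ for all $L$ and $\lambda$.

Conversely, $u_\lambda\ge(1-e^{-\lambda t})q_{\lfloor nt\rfloor}$ by monotonicity. Letting $\lambda\to\infty$ shows that $q_{\lfloor nt\rfloor}\sim q_{\lfloor nL\rfloor}$. Letting $t\to\infty$ then shows that $u_\lambda\sim q_n$. ∎

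*Proof of Theorem 2. Step 1: the quantity $\Gamma_n$.* Put $e(y)=P_y^*(\tau>\zeta)$ for $y\in A_R$. Decompose the starred walk at its last visit to the zone during $[0,\zeta]$. By duality, every probability density $\varrho$ satisfies
$$\int\varrho(y)\,P^*_y(\text{the zone is visited during }[0,\zeta])\,dy=\int_{A_R}e\,G\varrho . \tag{9}$$
Take $\varrho=1_{A_R}/|A_R|$, so that the left side is 1. We have
$$|A_R|\,G\varrho\le m_0+\sum_{k\ge1}z^k\min(1,CR^2/k)=o(n).$$
Thus $|A_R|/n=o(\int e)$.

Condition on the first step and apply Lemma 3 to the starred walk. This gives $\Gamma_{\lfloor nt\rfloor}\sim\Gamma_n$ and $\int e=(1-z)|A_R|+(1+o(1))\Gamma_n$. Consequently $\int e\sim\Gamma_n$ for each $\lambda$.

Let $d=2$ and $y\in A_R$. Split the series for $G\varrho(y)$ as follows, with $L$ large.

* The term $k=0$ equals $1/|A_R|$.
* The terms $1\le k<m_0$ sum to at most $\eta/|A_R|+C_\eta$ for every $\eta>0$, since $\mu$ has no atoms.
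* The terms $m_0\le k<L(1+R^2)$ are at most $\min(1/|A_R|,C/k)$. Their sum is at most $C_L$.
* Each later term equals $z^k/(2\pi k)$, with a relative error that tends to zero as $L\to\infty$.

Therefore $G\varrho(y)\sim1/|A_R|+(2\pi)^{-1}\ln(n/(1+R^2))$ uniformly on $A_R$. Since $\ln(1+R^{-2})\le\eta/|A_R|+C_\eta$, (9) now gives (4).

Let $d\ge3$. By (6), $q_{2n}-q_\infty\le o(1)\,q_n$. Lemma 3 then gives $q_n\sim q_\infty$ uniformly. The same argument for the starred walk gives $\Gamma_n\sim\Gamma_\infty$.

To let $R\to\infty$, use (9) with $z=1$ and $\varrho(y)=R^{-d}\varrho_1(y/R)$. Here $\varrho_1$ is smooth, radial and supported in $2<|y|<3$. By Donsker's theorem and (6), the left side of (9) has a positive limit. By the central limit theorem and the bound on $p_k$,
$$R^{d-2}G\varrho(Ry)\to\int_0^\infty E\varrho_1(y+W_t)\,dt\qquad\text{uniformly for }|y|\le1 .$$
By Newton's theorem this limit is a positive constant. Hence $\Gamma_\infty/R^{d-2}$ has a finite positive limit.

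*Step 2: formula (3).* We cut the path into three parts, as in [5, 10]. Put $m=\lfloor\varepsilon n\rfloor$ and $\ell=n-2m$, with $\varepsilon<1/4$. Let $\pi_m$ be the law of $S_m$ restricted to $\{\tau>m\}$. Let $\pi_m^*$ be the same measure for the starred walk, started from Lebesgue measure on $A_R$. Their masses are $q_m(x)$ and $\Gamma_m$.

By time reversal, $\pi_m^*$ has density $f_m$ outside the zone. If $p^R_\ell$ denotes the transition density of the walk killed on the zone, then
$$f_n(x)=\iint\pi_m(dy)\,p_\ell^R(y,y')\,\pi_m^*(dy').$$
A path removed by the killing visits the zone in the first or in the second half of its $\ell$ steps. Use the bound on $p_k$ for the other half, and reverse time in the second case. For almost every $y'\notin A_R$ this gives
$$0\le p_\ell(y'-y)-p_\ell^R(y,y')\le Cn^{-d/2}\big[P_y(\tau\le\ell)+P^*_{y'}(\tau\le\ell)\big].$$
So replacing $p_\ell^R$ by $p_\ell$ costs at most
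$$Cn^{-d/2}\big[(q_m-q_{m+\ell})\Gamma_m+q_m(\Gamma_m-\Gamma_{m+\ell})\big]=o(n^{-d/2}q_n\Gamma_n).$$
Replacing $p_\ell$ by $g_\ell$ has a cost of the same order.

Optional stopping and Lemma 3 give
$$\int|y-x|^2\pi_m(dy)\le d\sum_{k<m}q_k(x)\le C\varepsilon n\,u_{1/\varepsilon}(x)\sim C\varepsilon n\,q_n(x),$$
with $C$ independent of $\varepsilon$. Similarly $\int|y'|^2\pi_m^*(dy')\le C\varepsilon n\Gamma_n$ for large $n$, by $\int e\sim\Gamma_n$ and $R=o(\sqrt n)$. Finally,
$$|g_\ell(y'-y)-g_n(x)|\le Cn^{-d/2}\Big(\varepsilon+\frac{|y-x|+|y'|}{\sqrt n}\Big).$$
Thus (3) holds with an error at most $(C\sqrt\varepsilon+o(1))\,n^{-d/2}q_n\Gamma_n$. Let $\varepsilon\to0$. ∎

**Large zones.** Put
$$\Lambda=\min(R,\sqrt n),\qquad \gamma=\begin{cases}1/\ln(2+\sqrt n/R),&d=2,\\ 1,&d\ge3,\end{cases}\qquad \kappa=\frac\gamma\Lambda\ge\frac c{\sqrt n}.$$
Choose $\alpha>0$ such that $B(0,\alpha)\subset A$ and such that a ball of radius $\alpha$ touches each boundary point of $A$ from inside.

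**Lemma 4.** *Outside the zone,*
$$c\kappa\min(\delta,\Lambda)\le v\le C\min\{\kappa\delta,\ \gamma\ln(2+\delta/\Lambda)\}.$$
*Where $\delta\le\Lambda$, one also has $|\nabla^2v|\le C\kappa/\Lambda$.*

*Proof.* We first show that $v\le C\gamma\ln(2+\delta/\Lambda)$ everywhere, and that $v\ge c\gamma$ where $\delta\ge2\Lambda$. Put $\lambda'=\sqrt{2\lambda/n}$.

* If $R\ge\sqrt n$, comparison with the tangent half-space gives $1-e^{-\lambda'\delta}\le v\le1$.
* If $R\le\sqrt n$ and $d\ge3$, use $1-(R/|y|)^{d-2}\le v\le1$.
* If $R\le\sqrt n$ and $d=2$, compare with the discs of radii $\rho=\alpha R$ and $\rho=R$. For a disc, $v=1-K_0(\lambda'|y|)/K_0(\lambda'\rho)$. Here $K_0(\lambda'\rho)$ is of order $1/\gamma$. Also $-K_0'(s)\le1/s$ for all $s$, and $-K_0'(s)\ge c/s$ for bounded $s$.

By convexity $\delta(W_t)$ is a submartingale. So $W$ reaches distance $2\Lambda$ before the zone with probability at least $\delta/2\Lambda$. Since $v$ is superharmonic, the lower bound follows.

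Now rescale by $\Lambda$. The equation becomes $\Delta v=2\lambda(\Lambda^2/n)(v-1)$, with $\Lambda^2/n\le C\gamma$ and zero boundary values. The rescaled zones are uniformly smooth because $R/\Lambda\ge1$. Schauder estimates [17] give $|\nabla v|\le C\kappa$ and $|\nabla^2v|\le C\kappa/\Lambda$ where $\delta\le\Lambda$. The bound $v\le C\kappa\delta$ follows. ∎

**Lemma 5.** *Let $R,n\to\infty$. Then*
$$|u(y)-v(y)|\le o(1)\,\kappa\,(\Lambda+\delta(y))\qquad\text{uniformly in }y. \tag{10}$$
*For each $\varepsilon>0$, moreover, $u\sim v$ uniformly on $\varepsilon\Lambda\le\delta\le D\sqrt n$.*

*Proof.* If $R/\sqrt n$ stays away from zero, Donsker's theorem on the scale $\sqrt n$ gives $\sup|u-v|\to0$. The hitting time is almost surely a continuous functional, since $W$ enters the zone as soon as it touches it.

If $R=o(\sqrt n)$ and $d\ge3$, the same conclusion follows from Donsker's theorem up to time $LR^2$ and from (6) afterwards. In both cases $\gamma\ge c$, and Lemma 4 completes the proof.

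Let $d=2$ and $R=o(\sqrt n)$. Take $\varrho(y)=R^{-2}\varrho_1(y/R)$, with $\varrho_1$ a smooth probability density supported in $A$. Put $a(x)=G\varrho(0)-G\varrho(x)$. For $x\notin A_R$ we have $G\varrho(x)=E_x[z^\tau G\varrho(S_\tau)]$. This gives a version of a classical potential kernel identity (compare [5]):
$$G\varrho(0)\,u(x)=a(x)-E_x[z^\tau a(S_\tau)]. \tag{11}$$
Fourier inversion gives
$$G\varrho(Ry)=\frac1{(2\pi)^2}\int\frac{\hat\varrho_1(\xi)\,e^{i\xi\cdot y}}{J(\xi)}\,d\xi,\qquad J(\xi)=R^2\big(1-zEe^{i\xi\cdot X/R}\big).$$
By (1), $|J|\ge c(R^2/n+\min(|\xi|^2,1))$. Also $J\sim\lambda R^2/n+|\xi|^2/2$ uniformly for bounded $\xi$. Four facts follow.

1. $G\varrho(0)\sim\pi^{-1}\ln(\sqrt n/R)\sim1/(\pi\gamma)$.
2. $|a(Ry)|\le C\ln(2+|y|)$, since $|1-e^{i\xi\cdot y}|\le\min(2,|\xi||y|)$.
3. $a(Ry)$ converges locally uniformly to a continuous function $a_\infty(y)$, by dominated convergence.
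4. $a(Ry)\sim\pi^{-1}\ln|y|$ if $|y|\to\infty$ and $R|y|\le C\sqrt n$.

For the last fact, only the region $1/|y|<|\xi|<1$ contributes more than $O(1)$. There $\hat\varrho_1/J$ may be replaced by $2/|\xi|^2$ at a cost $o(\ln|y|)$, and the oscillating term is then $O(1)$.

Identity (11) and these four facts also hold for Brownian motion, with $J=\lambda R^2/n+|\xi|^2/2$ and the same $a_\infty$. Let $\tau_A$ be the Brownian hitting time of $A$, which is finite almost surely. By Donsker's theorem, both $u(Ry)/\gamma$ and $v(Ry)/\gamma$ converge to
$$\pi\big[a_\infty(y)-E_ya_\infty(W_{\tau_A})\big],$$
uniformly for bounded $y\notin A$.

Both functions are at most $C\ln(2+|y|)$, which proves (10). Both are asymptotic to $\ln|y|$ in the range of fact 4. With Lemma 4, this proves the second claim. ∎

*Proof of (5).* Keep $R$ fixed in (11). The same integrals give $G\varrho(0)\sim(\ln n)/2\pi$ and $a\to a_R$ locally uniformly, where $a_R(y)\sim\pi^{-1}\ln|y|$. The walk is recurrent by the Chung–Fuchs theorem. Thus
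$$u(x)\ln n\to h(x):=2\pi\big[a_R(x)-E_xa_R(S_\tau)\big].$$
The function $h$ is positive far away. From any $x$, the walker gets that far with positive probability without crossing the tangent line. So $h>0$ everywhere. Lemma 3 and Theorem 2 now give (5). ∎

The next lemma is the central step. It gives a relative error tending to zero at the boundary itself, where $u$ is small.

**Lemma 6.** *Let $R,n\to\infty$. Then $u(x)\sim U_\theta(\delta)\,v(x)/\delta$, uniformly for $\delta\le D\sqrt n$.*

*Proof.* Put
$$M=\sup_{y\notin A_R}\frac{u(y)}{\kappa(1+\delta(y))},$$
which is finite since $u\le1$. Fix a small $\varepsilon$. Let $m=\lceil\varepsilon^2\Lambda^2\rceil$, and take $x$ with $\delta\le\varepsilon\Lambda$. Below, the constants do not depend on $\varepsilon$, but the $o(1)$ terms may.

We have $Y_k=\theta\cdot(S_k-x_0)$, and $\tau\ge T$ by convexity. For $Z=S_{T\wedge m}-x_0$, Lemma 1(b) gives
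$$E|Z|^2=\delta^2+d\,E(T\wedge m)\le C\varepsilon\Lambda(1+\delta). \tag{12}$$
The Markov property gives
$$u(x)=E[1-z^{T\wedge m}]+z^mE[u(S_m);T>m]+E[z^Tu(S_T);T\le m]. \tag{13}$$

*First term.* It is at most $\lambda E(T\wedge m)/n\le C\varepsilon\kappa(1+\delta)$.

*Second term.* Let $\beta=\partial_\theta v(x_0)$. By Lemma 4, $c\kappa\le\beta\le C\kappa$. If $\theta\cdot(y-x_0)\ge0$, then
$$|u(y)-\beta\,\theta\cdot(y-x_0)|\le C\kappa|y-x_0|^2/\Lambda+o(1)\kappa\Lambda .$$
To see this, replace $u$ by $v$ using (10). Then use Taylor's formula if $|y-x_0|\le\Lambda$, and the bound $v(y)\le C\kappa\delta(y)$ otherwise.

Also $z^m=1-O(\varepsilon^2)$. By (12) and Lemma 1(a)–(c), the second term of (13) equals
$$\beta U_\theta(\delta)+\kappa(1+\delta)\,(O(\varepsilon)+o(1)).$$

*Third term.* The zone contains the ball of radius $\alpha R$ tangent at $x_0$. So on the event $\{T\le m,\ S_T\notin A_R\}$, both $|Y_T|$ and $\delta(S_T)$ are at most $|Z|^2/(2\alpha R)$. By (12), this last quantity has mean at most $C\varepsilon(1+\delta)$.

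By Lemma 1(d) and Markov's inequality, the event has probability at most
$$P(|Y_T|\le\sqrt\varepsilon)+P(|Z|^2\ge2\alpha R\sqrt\varepsilon)\le\big(\omega(\sqrt\varepsilon)+C\sqrt\varepsilon\big)(1+\delta).$$
Since $u=0$ in the zone, the third term of (13) is at most $M\kappa(1+\delta)\,\omega_1(\varepsilon)$, where $\omega_1(\varepsilon)\to0$ as $\varepsilon\to0$.

Altogether, for $\delta\le\varepsilon\Lambda$,
$$|u(x)-\beta U_\theta(\delta)|\le\kappa(1+\delta)\big[C\varepsilon+M\omega_1(\varepsilon)+o(1)\big]. \tag{14}$$
For $\delta\ge\varepsilon\Lambda$, (10) and Lemma 4 give $u\le(C+o(1))\kappa\delta$. Hence $M\le C+M\omega_1(\varepsilon)+o(1)$. Choosing $\varepsilon$ with $\omega_1(\varepsilon)\le1/2$ shows that $M$ stays bounded.

For $\delta\le\varepsilon\Lambda$ we have $v(x)/\delta=\beta+O(\varepsilon\kappa)$. So (14) proves the claim in this range, up to a relative error that vanishes with $\varepsilon$. For $\delta\ge\varepsilon\Lambda$ the claim follows from Lemma 5 and Lemma 1(a). ∎

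*Proof of Theorem 1. Case 1: $R/\sqrt n$ stays away from zero.* Rescale space by $\sqrt n$ and time by $n$, with the origin at $x_0$. Along a subsequence, the rescaled starting point converges, and the zone converges to a translated dilate of $A$ or to a half-space.

By parabolic Schauder estimates [17], $Q$ converges smoothly up to the boundary, at positive times, to the survival probability for the limiting zone. Hence
$$\sqrt n\,Q(x,nt)/\delta\to w(t)\qquad\text{in }C^1_{\rm loc}(0,\infty).$$
Apply the strong maximum principle and Hopf's lemma to the limiting survival probability and to its time derivative. They give $w>0$ and $w'<0$.

Put $N=U_\theta(\delta)/\sqrt n$. By Lemmas 4 and 6, the functions $q_{\lfloor nt\rfloor}(x)/N$ and $\sqrt n\,Q(x,nt)/\delta$ have Laplace transforms that are bounded and asymptotically equal for each $\lambda$. The continuity theorem [13, Ch. XIII] and monotonicity in $t$ give
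$$q_{\lfloor nt\rfloor}(x)/N\to w(t)\qquad\text{locally uniformly on }(0,\infty). \tag{15}$$
This proves the first relation in (2).

For the second, put $m=\lfloor n/2\rfloor$, $s=\lfloor\varepsilon n\rfloor$ and $K=\lfloor\varepsilon^2n\rfloor$. Let $\pi_i$ be the law of $S_i$ restricted to $\{\tau>i\}$. For $0\le k\le K$, the measure $\pi_{m+k}$ lies below $\pi_{m-s}*\mu^{*(s+k)}$, and the missing mass is $q_{m-s}-q_{m+k}$. So Lemma 2 and (15) give
$$\|\pi_{m+k}-\pi_m\|\le2(q_{m-s}-q_{m+K})+Cq_{m-s}K/s\le(C\varepsilon+o(1))N .$$
Now $f_{n+k}(x)=\int\pi_{m+k}(dy)f_{n-m}(y)$, and $f_{n-m}\le C/n$ by Lemma 2. Therefore
$$|f_{n+k}(x)-f_n(x)|\le(C\varepsilon+o(1))N/n .$$
Averaging over $1\le k\le K$ and using (15),
$$\frac{nf_n(x)}N=\frac{w(1)-w(1+\varepsilon^2)}{\varepsilon^2}+O(\varepsilon)+o(1).$$
Thus $nf_n(x)/N\to-w'(1)$, which is the second relation in (2).

*Case 2: $R\to\infty$ and $R=o(\sqrt n)$.* By Lemma 3, $u_\lambda(x)\sim q_n(x)$ for every $\lambda$. Lemma 6 then gives $v_\lambda(x)/v_1(x)\to1$. The continuity theorem and monotonicity give $Q(x,n)/v_1(x)\to1$. The first relation in (2) follows.

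For the second, note that Brownian motion is scale invariant. For each member $(R,n,x)$ of the sequence, Case 1 applies to $(jR,j^2n,jx)$ as the integer $j\to\infty$. We can therefore choose $j$, depending on the member, so large that the quantities $\tilde f,\tilde q$ of the enlarged problem satisfy
$$j^2\tilde f/\tilde q\sim F(x,n)/Q(x,n).$$
The enlarged sequence has the same ratio $R/\sqrt n$, so Theorem 2 applies to both sequences:
$$\frac{f_n(x)}{q_n(x)}\sim\Gamma_n(R)\,g_n(x),\qquad \frac{j^2\tilde f}{\tilde q}\sim j^{2-d}\,\Gamma_{j^2n}(jR)\,g_n(x).$$
Since $R\to\infty$, the asymptotics of $\Gamma$ in Theorem 2 show that the two right sides are equivalent. Hence $f_n/q_n\sim F/Q$, which completes the proof. ∎

*Proof of the Corollary.* We may take $\sigma=1$. For a symmetric continuous step of unit variance, $U_\theta(0)=1/\sqrt2$ [13, Ch. XVIII].

Put $b=\sqrt{2\lambda}$. The Brownian hitting time has Laplace transform $(R/|x|)^\nu K_\nu(b|x|)/K_\nu(bR)$. The normal derivative at $|x|=R$ of one minus this function is
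$$\frac{2\nu}R+\frac{b\,K_{\nu-1}(bR)}{K_\nu(bR)} .$$
For $\nu\ge0$ and $y>0$ one has the formula [18]
$$\frac{K_{\nu-1}(y)}{yK_\nu(y)}=\frac4{\pi^2}\int_0^\infty\frac{dt}{t\,(y^2+t^2)\,|H_\nu(t)|^2}.$$
Laplace inversion then gives
$$\frac{F(x,n)}\delta\Big|_{\delta=0}=\frac2{\pi^2R}\int_0^\infty\frac{k\,e^{-k^2n/2}}{|H_\nu(kR)|^2}\,dk=\frac{\Phi_d(\sqrt n/R)}{\sqrt{2\pi}\,n^{3/2}} .$$
Since $s_n\sim1/(2\sqrt\pi\,n^{3/2})$, Theorem 1 proves the claim along sequences with $n\to\infty$.

For fixed $n$ and $R\to\infty$, $f_n(x)$ tends to the half-space value, which is $s_n$ [8]. Also $\Phi_d(0+)=1$ by dominated convergence, because $|H_\nu(t)|^2\sim2/(\pi t)$ at infinity and $|H_\nu(t)|^2\ge c/(1+t)$. This proves the Corollary.

The stated forms of $\Phi_3$ and $\Phi_2$ follow from $|H_{1/2}(t)|^2=2/(\pi t)$ and from $|H_0(t)|^2\sim(4/\pi^2)\ln^2t$ as $t\to0$. ∎

## III. Concluding Remarks

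The first return law of a walker in continuum has been obtained for zones of every size. For a large zone, the step distribution enters only through its covariance and the one dimensional function $U_\theta$. For a planar zone small compared with $\sqrt n$, the rate of return among the surviving walkers depends on the zone only through its size and area.

The power laws fitted in [1] are effective ones. For a fixed zone the true decay is $1/(n\ln^2n)$ in the plane and $n^{-3/2}$ in space. For a large disc, the function $\Phi_2$ describes the passage from $n^{-3/2}$ to the planar law.

As a check, take $n\gg R^2$ in Theorems 1 and 2. For isotropic steps in $d\ge3$, the probability of never returning from the surface of a large ball is then asymptotic to $(d-2)\sigma/(\sqrt2R)$. For $d=3$ this is the value found in [7].

The theorems give no rate of convergence. They also do not cover non-convex zones or the Lévy flights considered in [12]. These cases remain to be studied.
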